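\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A sharp estimate for the inertia bound\\ in graphs of bounded codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inertia bound says that the independence number of a graph is at most the number of non-negative eigenvalues of any of its weighted adjacency matrices. Kwan and Wigderson proved that in an $n$-vertex $C_4$-free graph, no choice of weights brings this number below $(\sqrt3-\frac32)n\approx0.232n$.

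We raise their constant to $\sqrt{14}-\frac72\approx0.2417$, and we solve the corresponding problem for $K_{2,t+1}$-free graphs asymptotically: the best possible constant is $(1+o(1))/(2t)$ as $t\to\infty$. This is half of the value given by disjoint cliques, and it is larger than the bound given by the first four moments of the spectrum.
\end{abstract}

\section{Introduction}

One of the main uses of eigenvalues in combinatorics is to bound the independence number $\alpha(G)$ of a graph $G$. This paper is about the limits of one such bound. A \emph{weighted adjacency matrix} of $G$ is a Hermitian matrix $A$, indexed by $V(G)$, with $A_{uv}=0$ whenever $uv$ is not an edge. In particular, its diagonal is zero. We write $n_{\ge0}(A)$ and $n_{>0}(A)$ for the numbers of non-negative and of positive eigenvalues of $A$, and $n_{\ge0}(G)$ for the minimum of $n_{\ge0}(A)$ over all weighted adjacency matrices of $G$. The following inequality goes back to Cvetkovi\'c \cite{Cve}, and in weighted form to Calderbank and Frankl \cite{CF}.

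\begin{theorem}[Inertia bound]
Every graph $G$ satisfies $\alpha(G)\le n_{\ge0}(G)$.
\end{theorem}

Godsil asked whether equality always holds, and Sinkovic \cite{Sin} found a counterexample for real weights. Kwan and Wigderson then showed that a simple local condition makes $n_{\ge0}(G)$ linear in the number of vertices, however small $\alpha(G)$ may be.

\begin{theorem}[{Kwan--Wigderson \cite[Theorem 1.7]{KW}}]\label{thm:KW}
If $G$ is a $C_4$-free graph on $n$ vertices, then $n_{\ge0}(G)\ge(\sqrt3-\frac32)n$. If $G$ is also triangle-free, then $n_{\ge0}(G)\ge n/4$.
\end{theorem}

They deduced that $n_{\ge0}(G)$ can be at least $n/4$ in a graph for which Hoffman's ratio bound is $O(n^{3/4})$. Later work has concentrated on denser graphs. Tang, Zhang and Elphick \cite{TZE} proved that $n_{\ge0}(G)$ is unbounded among graphs with $\alpha(G)=2$, and Chen and Zhang \cite{CZ} proved that it has order $n/\log n$ for almost all graphs. To our knowledge, the constants in Theorem~\ref{thm:KW} have not been improved.

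We study these constants as part of a family. Say that $G$ has \emph{codegree at most $t$} if any two distinct vertices have at most $t$ common neighbors, that is, if $G$ is $K_{2,t+1}$-free. The case $t=1$ is that of $C_4$-free graphs.

\begin{question}\label{qu:ct}
What is the largest constant $c_t$ such that $n_{\ge0}(G)\ge c_t|V(G)|$ for every graph $G$ of codegree at most $t$?
\end{question}

The clique $K_{t+2}$ shows that $c_t\le1/(t+2)$. In the other direction, the proof of Theorem~\ref{thm:KW} extends directly to give $c_t\ge(2\sqrt3-3)/(t+1)$, where $2\sqrt3-3\approx0.464$. Our main result answers Question~\ref{qu:ct} asymptotically, and shows that neither estimate is sharp.

\begin{theorem}\label{thm:main}
We have $c_t=(1+o(1))/(2t)$ as $t\to\infty$. More precisely, the following hold.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is $t_0$ such that, for all $t\ge t_0$ and all $n$, every $n$-vertex graph $G$ of codegree at most $t$ satisfies
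\[
n_{\ge0}(G)\ge\Bigl(\frac12-\eps\Bigr)\frac nt.
\]
\item[(ii)] For every prime power $q$ and every odd $k\ge1$, there is a regular graph on $n=q^{2k}$ vertices, of codegree at most $q$, whose ordinary adjacency matrix $A$ satisfies
\[
n_{\ge0}(A)\le\bigl(1+q^{-(k-1)/2}\bigr)\frac n{2q}.
\]
\end{enumerate}
\end{theorem}

Part (ii) gives $c_q\le1/(2q)$. Since $c_t$ is non-increasing and there is a prime $q\le t$ with $q=(1-o(1))t$, the two parts imply the first sentence of the theorem.

Our second result is explicit and holds for every $t$. At $t=1$ it improves the first part of Theorem~\ref{thm:KW}, closing more than half of the gap between the two constants there, and it recovers the second part.

\begin{theorem}\label{thm:explicit}
Let $t\ge1$, and let $G$ be an $n$-vertex graph of codegree at most $t$.
\begin{enumerate}
\item[(i)] We have $n_{\ge0}(G)\ge\beta_tn$, where
\[
\beta_t=\frac1{(t+1)\lambda_t}\qquad\text{and}\qquad\lambda_t=1+2\sqrt{\frac{t+1}{3t+4}}.
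\]
In particular, if $G$ is $C_4$-free, then $n_{\ge0}(G)\ge(\sqrt{14}-\frac72)n>0.2416n$.
\item[(ii)] If $G$ is triangle-free, then $n_{\ge0}(G)\ge n/(2t+2)$.
\end{enumerate}
\end{theorem}

We do not determine $c_t$ exactly for any fixed $t$, and we do not improve the constant $\frac14$ for graphs of girth at least $5$.

We now outline the proofs. Following \cite{KW}, we use matrix scaling to assume that the rows of the matrix are unit vectors, and then study the moments of its spectrum. Theorem~\ref{thm:explicit} comes from a trade-off between two moments: triangles can make the third moment large only if the weights are concentrated, and concentrated weights lower the fourth moment. However, $t\beta_t$ still tends to $2\sqrt3-3$, so Theorem~\ref{thm:main}(i) needs a different argument.

For this we split the matrix into its heavy entries, of modulus at least of order $t^{-1/2}$, and its light entries. The light part has negligible third moment. The heavy part may not, but if there are few positive eigenvalues, then it factors through short vectors. A packing argument then shows that almost none of its spectrum lies beyond $\pm\sqrt t$ (Lemma~\ref{lem:heavy}). The two parts are nearly orthogonal, so their contributions to the spectrum add up (Lemma~\ref{lem:split}). Finally, we combine them one vertex at a time, using a test function that depends on how much of the weight at that vertex is heavy.

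Section~\ref{sec:prelim} contains preliminaries. We prove Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit} and Theorem~\ref{thm:main} in Section~\ref{sec:main}, and discuss open problems in Section~\ref{sec:conclusion}.

\begin{remark}
Balla, Letzter and Sudakov \cite{BLS} studied the minimum dimension of an orthonormal representation of a graph with a forbidden subgraph. This dimension is at least $n_{\ge0}(G)$, as one sees by subtracting the identity from the Gram matrix, so lower bounds for it do not give lower bounds for $n_{\ge0}(G)$. Factorizations through short vectors were applied to the inertia bound by Chen and Zhang \cite{CZ}. Their interplay with forbidden complete bipartite subgraphs was studied in \cite{Tom,BHT}, and our packing argument is in a similar spirit.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_F$ for the Frobenius norm. For a Hermitian matrix $Y$ and a function $f\colon\mathbb R\to\mathbb R$, the matrix $f(Y)$ is defined by the spectral theorem. In particular, $|Y|=(Y^2)^{1/2}$.

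\subsection{Probabilistic bounds via moments}

The next lemma is a case of the classical Chebyshev--Markov inequalities; see \cite{Zel,HZZ} for closely related statements. We include the short proof.

\begin{lemma}\label{lem:moments}
Let $\xi$ be a real random variable with $\E\xi=0$, $\E\xi^2=1$, $\E\xi^3=m_3$ and $\E\xi^4=m_4<\infty$. There are $a,b>0$ with $m_3=a-b$ and $m_4=a^2-ab+b^2$, and they satisfy
\[
\Pr(\xi>0)\ge\frac1{a(a+b)}.
\]
\end{lemma}

\begin{proof}
We have $m_4-m_3^2-1=\E(\xi^2-m_3\xi-1)^2\ge0$. Hence $x^2-m_3x-(m_4-m_3^2)$ has a positive root $a$ and a negative root $-b$, and these satisfy the two equations. Checking the monomials $x,x^2,x^3,x^4$ shows that
\[
\E f(\xi)=\frac{f(a)}{a(a+b)}+\frac{f(-b)}{b(a+b)}
\]
for every polynomial $f$ of degree at most $4$ with $f(0)=0$.

Define $\gamma>a$ by $\frac1a+\frac2{a+b}=\frac1{\gamma-a}$. Take $f(x)=Cx(x+b)^2(\gamma-x)$, with $C>0$ chosen so that $f(a)=1$. Then $f\le0$ outside $(0,\gamma)$. On $(0,\gamma)$, the function $\log f$ is concave and has a critical point at $a$. Thus $f(x)\le\one_{x>0}$ for all $x$, and the result follows by taking expectations.
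\end{proof}

\subsection{Simple facts about matrices}

We use Sylvester's law of inertia, and the fact that passing to a principal submatrix does not increase $n_{\ge0}$; see \cite[Chapter 4]{HJ}. We also need a standard Lipschitz estimate.

\begin{lemma}\label{lem:lip}
Let $Y,Z,T$ be $n\times n$ matrices, with $Y$ and $Z$ Hermitian. If $\varphi\colon\mathbb R\to\mathbb R$ is $\Lambda$-Lipschitz, then $\|\varphi(Y)T-T\varphi(Z)\|_F\le\Lambda\|YT-TZ\|_F$.
\end{lemma}

\begin{proof}
Write the rows in an orthonormal eigenbasis of $Y$ and the columns in one of $Z$, with eigenvalues $y_i$ and $z_j$. The two matrices then have entries $(\varphi(y_i)-\varphi(z_j))T_{ij}$ and $(y_i-z_j)T_{ij}$.
\end{proof}

The codegree condition controls short walks in the following way.

\begin{lemma}\label{lem:walks}
Let $Y,Z$ be weighted adjacency matrices of a graph of codegree at most $t$. Put $y_w=\sum_u|Y_{wu}|^2$ and $z_w=\sum_u|Z_{wu}|^2$. Then
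\begin{align}
\|YZ\|_F^2&\le(t+1)\sum_wy_wz_w-t\sum_{u,w}|Y_{uw}|^2|Z_{uw}|^2,\label{eq:four}\\
\sum_v|(Y^3)_{vv}|&\le t\sum_{u,v}|Y_{uv}|^3.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|(YZ)_{uu}|^2\le y_uz_u$. For $u\ne v$, the entry $(YZ)_{uv}$ is a sum of at most $t$ non-zero terms, so $|(YZ)_{uv}|^2\le t\sum_w|Y_{uw}|^2|Z_{wv}|^2$. Summing these bounds gives \eqref{eq:four}.

The left side of \eqref{eq:three} is at most $\sum|Y_{uv}Y_{vw}Y_{wu}|$, where the sum is over ordered triangles $(u,v,w)$. By the AM--GM inequality and symmetry, this is at most $\sum|Y_{uv}|^3$ over the same triangles. Each edge lies in at most $t$ triangles.
\end{proof}

\subsection{Matrix scaling}

Call a weighted adjacency matrix \emph{normalized} if each of its rows is a unit vector. Kwan and Wigderson showed that it suffices to consider such matrices. Their tool is the following consequence of a theorem of Csima and Datta \cite{CD}.

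\begin{lemma}[{\cite[Lemma 2.7]{KW}}]\label{lem:scaling}
Let $M$ be a symmetric $n\times n$ matrix with non-negative entries, in which every all-zero submatrix with non-empty row set $S$ and non-empty column set $T$ has $|S|+|T|<n$. Then $DMD$ is doubly stochastic for some diagonal matrix $D$ with positive diagonal entries.
\end{lemma}

We repeat their reduction \cite[Section 3]{KW} in the form that we need.

\begin{lemma}\label{lem:reduction}
Let $0<c\le\frac12$, and let $\mathcal G$ be a class of graphs closed under taking induced subgraphs. Suppose that $n_{>0}(B)\ge c|V(G)|$ for every $G\in\mathcal G$ and every normalized weighted adjacency matrix $B$ of $G$. Then $n_{\ge0}(G)\ge c|V(G)|$ for every $G\in\mathcal G$.
\end{lemma}

\begin{proof}
We use induction on $n=|V(G)|$. Let $A$ be a weighted adjacency matrix of $G$.

Suppose first that $A$ vanishes on $S\times T$ for some non-empty $S,T$ with $|S|+|T|\ge n$. The principal submatrix on $S\cup T$ is block diagonal, with blocks on $S\setminus T$ and $T\setminus S$ and a zero block on $S\cap T$. The first two blocks have order less than $n$, so by induction
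\[
n_{\ge0}(A)\ge c|S\setminus T|+c|T\setminus S|+|S\cap T|\ge c(|S|+|T|)\ge cn.
\]
Otherwise, Lemma~\ref{lem:scaling} applies to $M_{uv}=|A_{uv}|^2$. The matrix $B=D^{1/2}AD^{1/2}$ is then normalized, and $n_{\ge0}(A)=n_{\ge0}(B)\ge cn$ by Sylvester's law.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

By Lemma~\ref{lem:reduction}, it suffices to bound $n_{>0}(B)$ for a normalized weighted adjacency matrix $B$ of $G$. Let $\xi$ be a uniformly random eigenvalue of $B$, so that $\E\xi=0$ and $\E\xi^2=1$. Let $m_3,m_4,a,b$ be as in Lemma~\ref{lem:moments}, and put $s=\frac1n\sum_{u,v}|B_{uv}|^4$. Lemma~\ref{lem:walks} and Cauchy--Schwarz give
\[
m_4\le t+1-ts\qquad\text{and}\qquad|m_3|\le\frac tn\sum_{u,v}|B_{uv}|^3\le t\sqrt s.
\]
Eliminating $s$, we obtain
\begin{equation}\label{eq:tradeoff}
m_4+\frac{m_3^2}t\le t+1.
\end{equation}

If $G$ is triangle-free, then $m_3=0$, so $a=b$ and $a(a+b)=2m_4\le2t+2$. Lemma~\ref{lem:moments} now gives part (ii).

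For part (i), write $r=1/t$ and $\lambda=\lambda_t$, and note that $\lambda^2-2\lambda=1/(3+4r)$. We have
\[
\lambda(m_4+rm_3^2)-a(a+b)=\bigl(\lambda(1+r)-1\bigr)a^2-\bigl(\lambda(1+2r)+1\bigr)ab+\lambda(1+r)b^2.
\]
This quadratic form in $a,b$ has discriminant $1-(3+4r)(\lambda^2-2\lambda)=0$, and its coefficient of $b^2$ is positive. It is therefore non-negative. By \eqref{eq:tradeoff} we get $a(a+b)\le(t+1)\lambda$, and Lemma~\ref{lem:moments} gives $n_{>0}(B)\ge\beta_tn$. Finally, $\beta_1=7/(14+4\sqrt{14})=\sqrt{14}-\frac72$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start with part (i). Suppose that it fails for some $\eps\in(0,\frac12)$. By Lemma~\ref{lem:reduction}, there is a sequence of values $t\to\infty$, and for each of them a graph $G$ of codegree at most $t$, on $n=n(t)$ vertices, with a normalized weighted adjacency matrix $B$ such that
\begin{equation}\label{eq:contra}
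n_{>0}(B)\le\Bigl(\frac12-\eps\Bigr)\frac nt.
\end{equation}
Asymptotic notation refers to this sequence.

It is convenient to rescale. Put $X=B/\sqrt t$, so that each row of $X$ has squared norm $1/t$. Let $\E_v$ denote the average over the vertices, and for an $n\times n$ matrix $Y$ define
\[
[Y]_v=tY_{vv},\qquad\tau(Y)=\E_v[Y]_v=\frac tn\tr Y,\qquad\|Y\|_2=\tau(Y^*Y)^{1/2}.
\]
Thus $\|X\|_2=1$, and \eqref{eq:contra} says that $\tau(\one_{x>0}(X))\le\frac12-\eps$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\E_v\bigl|[YZ]_v\bigr|\le\|Y\|_2\|Z\|_2
\end{equation}
for all $Y,Z$. Since $\tr X=0$, the positive eigenvalues of $X$ account for half of $\tr|X|$, and so
\begin{equation}\label{eq:tracenorm}
\tau(|X|)=2\tau\bigl(X\one_{x>0}(X)\bigr)\le2\tau\bigl(\one_{x>0}(X)\bigr)^{1/2}\le2.
\end{equation}

\subsection{The heavy entries}

For $K\ge1$, let $H_K$ be the matrix obtained from $X$ by keeping the entries of modulus at least $1/(Kt)$ and replacing the others by zero. Each row of $H_K$ has at most $K^2t$ non-zero entries, and the sum of their moduli is at most $Kt\cdot\frac1t=K$.

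Let $\psi(x)=\max\{|x|-1,0\}$. The main step of the proof is to show that the spectrum of $H_K$ essentially lies in $[-1,1]$.

\begin{lemma}\label{lem:heavy}
For each fixed $K\ge1$, we have $\|\psi(H_K)\|_2=o(1)$.
\end{lemma}

\begin{proof}
Fix $R\ge1$, and let $U$ be the set of vertices $v$ with $[\,|X|\,]_v\le R$. By \eqref{eq:tracenorm}, at most $2n/R$ vertices lie outside $U$. Obtain $H'$ from $H_K$ by replacing the rows and columns of these vertices by zero. Then $\|H_K-H'\|_2^2\le4/R$, so Lemma~\ref{lem:lip} with $T=I$ gives
\[
\|\psi(H_K)\|_2\le\|\psi(H')\|_2+2/\sqrt R.
\]
As $R$ is arbitrary, it suffices to prove that $\|\psi(H')\|_2=o(1)$.

Write $X=|X|^{1/2}S|X|^{1/2}$ with $S$ unitary. This gives vectors $x_u,y_u$ with $X_{uw}=\langle x_u,y_w\rangle$, where the inner product is linear in its first argument, and with
\begin{equation}\label{eq:short}
\|x_u\|^2=\|y_u\|^2=|X|_{uu}\le R/t\qquad\text{for }u\in U.
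\end{equation}
In particular, all entries of $H'$ have modulus at most $R/t$. Let $\Gamma$ be the graph of non-zero entries of $H'$. It is a subgraph of $G[U]$ with maximum degree at most $K^2t$. Fix $\delta>0$.

\begin{claim}
There is a constant $C=C(K,R,\delta)$ such that, for every $W\subseteq U$ with $|W|\le K^4t/\delta$, at most $C$ vertices have more than $(1+\delta)t$ $\Gamma$-neighbors in $W$.
\end{claim}

To prove the claim, associate to each such vertex $u$ the vector $z_u=\sqrt t\,(X_{uw})_{w\in W}$. Let $u\ne u'$ be two such vertices. They have at most $t$ common neighbors in $G$, so there are more than $\delta t$ vertices $w\in W$ with $|X_{uw}|\ge1/(Kt)$ and $X_{u'w}=0$. Hence $\|z_u-z_{u'}\|\ge\rho$, where $\rho=\sqrt\delta/K$.

On the other hand, $z_u=T(\sqrt t\,x_u)$, where $T$ is the linear map $x\mapsto(\langle x,y_w\rangle)_{w\in W}$. By \eqref{eq:short}, we have $\|\sqrt t\,x_u\|^2\le R$ and $\|T\|_F^2\le K^4R/\delta$. Let $P$ be the orthogonal projection onto the span of the first $m$ left singular vectors of $T$ (or all of them, if there are fewer). The remaining singular values are at most $\|T\|_F/\sqrt m$, so
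\[
\|z_u-Pz_u\|\le\frac{K^2R}{\sqrt{\delta m}}.
\]
Choose $m=m(K,R,\delta)$ so that this is at most $\rho/3$. The vectors $Pz_u$ are then at pairwise distance at least $\rho/3$, and they lie in a ball of radius $K^2R/\sqrt\delta$ in a space of dimension at most $m$. Their number is therefore bounded in terms of $K,R,\delta$, which proves the claim.

\medskip
Call two vertices (possibly equal) \emph{linked} if they have at least $\delta t$ common neighbors in $\Gamma$, and let $W(w)\subseteq U$ be the set of vertices linked to $w$. At most $K^4t^2$ walks of length two in $\Gamma$ start at $w$, so $|W(w)|\le K^4t/\delta$. Call an ordered edge $(w,u)$ of $\Gamma$ \emph{bad} if $u$ has more than $(1+\delta)t$ $\Gamma$-neighbors in $W(w)$. By the claim, there are at most $Cn$ bad ordered edges.

Fix an even $\ell\ge4$. Give each closed walk $v_0v_1\dots v_{\ell-1}v_0$ in $\Gamma$ the weight $\prod_i|H'_{v_iv_{i+1}}|$, with indices modulo $\ell$. Each weight is at most $(R/t)^\ell$, and $\tr(H')^\ell$ is at most the sum of all the weights. We distinguish three kinds of closed walk.
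\begin{itemize}
\item At most $\ell\cdot Cn\cdot(K^2t)^{\ell-2}$ walks have a bad pair $(v_i,v_{i+1})$. They contribute $O(1/t)$ to $\tau((H')^\ell)$, where the implied constant depends on $K,R,\delta,\ell$.
\item At most $\ell\cdot n(K^2t)^{\ell-2}\cdot\delta t$ walks have some $v_i,v_{i+2}$ not linked, as we see by choosing $v_{i+1}$ last. They contribute at most $\ell K^{2\ell}R^\ell\delta$.
\item For the remaining walks, we sum over the vertices in order. We have $\sum_{v_0,v_1}|H'_{v_0v_1}|\le Kn$. For $1\le i\le\ell-3$, once $v_{i-1}$ and $v_i$ are given, there are at most $(1+\delta)t$ choices for $v_{i+1}$. By Cauchy--Schwarz, the sum of $|H'_{v_iv_{i+1}}|$ over these choices is at most $\sqrt{1+\delta}$. Finally, the sum of $|H'_{v_{\ell-2}v_{\ell-1}}H'_{v_{\ell-1}v_0}|$ over $v_{\ell-1}$ is at most $1/t$. So these walks contribute at most $K(1+\delta)^{\ell/2}$.
\end{itemize}
Letting first $t\to\infty$ and then $\delta\to0$, we conclude that $\limsup\tau((H')^\ell)\le K$ for every even $\ell\ge4$. By the binomial theorem, $x^\ell\ge\binom\ell2\psi(x)^2$ for all real $x$. Hence $\limsup\|\psi(H')\|_2^2\le K/\binom\ell2$, and letting $\ell\to\infty$ finishes the proof.
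\end{proof}

\subsection{Separating the heavy and light entries}

The next lemma lets us evaluate a function of $X$ separately on two nearly orthogonal parts.

\begin{lemma}\label{lem:split}
Suppose that $X=H+L$, where $H$ and $L$ are Hermitian matrices with disjoint supports. Let $g(x)=x^2h(x)$, where $h\colon\mathbb R\to\mathbb R$ is $\Lambda$-Lipschitz. Then
\[
\E_v\bigl|[g(X)-g(H)-g(L)]_v\bigr|\le4\Lambda\|HL\|_2.
\]
\end{lemma}

\begin{proof}
The matrix $X^2-H^2-L^2=HL+LH$ has zero diagonal, so we may subtract a constant from $h$ and assume that $h(0)=0$. Since $\|H\|_2,\|L\|_2\le1$, we then have $\|h(H)\|_2,\|h(L)\|_2\le\Lambda$. Put
\[
\Delta=\bigl(h(X)H-Hh(H)\bigr)+\bigl(h(X)L-Lh(L)\bigr).
\]
Lemma~\ref{lem:lip} gives $\|\Delta\|_2\le\Lambda\|LH\|_2+\Lambda\|HL\|_2=2\Lambda\|HL\|_2$. Moreover,
\begin{align*}
g(X)=Xh(X)X&=X\bigl(Hh(H)+Lh(L)+\Delta\bigr)\\
&=g(H)+g(L)+(LH)h(H)+(HL)h(L)+X\Delta.
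\end{align*}
Now apply \eqref{eq:CS} to each of the last three terms.
\end{proof}

We will use two test functions. For $c\in\{\frac12,\frac34\}$, define
\[
g_c(x)=\min\{\one_{x>0}-cx,\ 2x^2\}.
\]
The function $g_c(x)/x^2$ equals $2$ for $0<|x|\le\frac14$. Elsewhere it is the minimum of $2$ and a function with bounded derivative. Thus Lemma~\ref{lem:split} applies to both functions $g_c$, with an absolute constant $\Lambda$.

\begin{lemma}\label{lem:scalar}
For all real $x$ and both values of $c$, we have
\begin{align}
g_c(x)&\ge(1-c)x^2-2|x|\psi(x),\label{eq:gH}\\
g_{3/4}(x)&\ge x^2-\tfrac14x^3-\tfrac12x^4,\label{eq:gL1}\\
g_{1/2}(x)&\ge\tfrac34x^2-\tfrac12x^4.\label{eq:gL2}
\end{align}
\end{lemma}

\begin{proof}
Each right-hand side is at most $2x^2$, so it suffices to compare it with $\one_{x>0}-cx$.

For \eqref{eq:gH}, use $1-cx-(1-c)x^2=(1-x)(1+(1-c)x)$ when $x>0$, and $c|x|-(1-c)x^2\ge(1-c)|x|(1-|x|)$ when $x\le0$.

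For \eqref{eq:gL1}, let $f(x)=\frac34x+x^2-\frac14x^3-\frac12x^4$. The factorizations
\[
4f(x)=x(x+1)^2(3-2x)\qquad\text{and}\qquad4(1-f(x))=(x-1)^2(2x^2+5x+4)
\]
show that $f(x)\le\one_{x>0}$.

For \eqref{eq:gL2}, if $x\le0$ we need $3|x|\le2+2|x|^3$, which follows from the AM--GM inequality. If $x>0$, then $\frac x2\le\frac14(1+x^2)$ gives
\[
1-\tfrac12x-\tfrac34x^2+\tfrac12x^4\ge\tfrac14+\tfrac12(x^2-1)^2>0.\qedhere
\]
\end{proof}

We can now finish the proof of the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix a large integer $m$ and put $\eta=1/m$. The intervals $[\eta^{j+1}/t,\eta^j/t)$ for $1\le j\le m$ are disjoint. So for some $j$, the entries of $X$ with modulus in the $j$th interval form a matrix $L_1$ with $\|L_1\|_2^2\le\eta$. After passing to a subsequence, we may assume that $j$ does not depend on $t$. Set
\[
K=\eta^{-j},\qquad H=H_K,\qquad L=X-H=L_0+L_1.
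\]
All entries of $L$ have modulus less than $1/(Kt)$, and all entries of $L_0$ have modulus less than $\eta/(Kt)$. Let $\theta_v=[H^2]_v\in[0,1]$ be the heavy share of the weight at $v$, so that $[L^2]_v=1-\theta_v$.

We first check that $H$ and $L$ are nearly orthogonal. By \eqref{eq:four}, we have $\|HL_1\|_2^2\le(1+1/t)\|L_1\|_2^2\le2\eta$. Next,
\[
\|HL_0\|_2^2=\frac tn\sum_{v,w}(H^2)_{vw}(L_0^2)_{wv}.
\]
The terms with $v=w$ contribute at most $1/t$. For $v\ne w$, the codegree condition gives $|(L_0^2)_{wv}|\le\eta^2/(K^2t)$. Also $\sum_{v,w}|(H^2)_{vw}|\le K^2n$, by the bound on the row sums of $H$. So these terms contribute at most $\eta^2$. Altogether,
\begin{equation}\label{eq:cross}
\|HL\|_2\le3\sqrt\eta+o(1).
\end{equation}
Lemma~\ref{lem:walks} also gives
\begin{equation}\label{eq:light}
\E_v\bigl|[L^3]_v\bigr|\le\frac1K\le\eta\qquad\text{and}\qquad\tau(L^4)\le\Bigl(1+\frac1t\Bigr)\E_v(1-\theta_v)^2.
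\end{equation}

Now choose a test function at each vertex, by setting
\[
(c(v),a(v))=\begin{cases}(\frac34,1)&\text{if }\theta_v\le\frac12,\\[2pt](\frac12,\frac34)&\text{if }\theta_v>\frac12.\end{cases}
\]
For both values of $c$, the matrix $\one_{x>0}(X)-cX-g_c(X)$ is positive semidefinite. As $X$ has zero diagonal, it follows that $[\one_{x>0}(X)]_v\ge[g_{c(v)}(X)]_v$ for every $v$. Applying Lemma~\ref{lem:split} to both functions $g_c$ and using \eqref{eq:cross}, we obtain
\[
\tau\bigl(\one_{x>0}(X)\bigr)\ge\E_v[g_{c(v)}(H)]_v+\E_v[g_{c(v)}(L)]_v-O(\sqrt\eta)-o(1).
\]
Here and below, the constants in $O(\cdot)$ are absolute.

By \eqref{eq:gH}, \eqref{eq:CS} and Lemma~\ref{lem:heavy},
\[
\E_v[g_{c(v)}(H)]_v\ge\E_v(1-c(v))\theta_v-2\|H\|_2\|\psi(H)\|_2=\E_v(1-c(v))\theta_v-o(1).
\]
By \eqref{eq:gL1}, \eqref{eq:gL2} and \eqref{eq:light},
\[
\E_v[g_{c(v)}(L)]_v\ge\E_v\Bigl(a(v)(1-\theta_v)-\tfrac12(1-\theta_v)^2\Bigr)-\eta-o(1).
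\]
Let $\sigma_v=\min\{\theta_v,1-\theta_v\}\in[0,\frac12]$. In both cases of the definition of $(c(v),a(v))$, expanding shows that
\[
(1-c(v))\theta_v+a(v)(1-\theta_v)-\tfrac12(1-\theta_v)^2=\tfrac12+\tfrac14\sigma_v(1-2\sigma_v)\ge\tfrac12.
\]
Therefore $\tau(\one_{x>0}(X))\ge\frac12-O(\sqrt\eta)-o(1)$. This contradicts \eqref{eq:contra} when $m$ is large enough in terms of $\eps$.
\end{proof}

\subsection{The construction}

The examples come from a well-known family of alternating forms \cite{DG}. For even $q$ they are Kasami graphs \cite[Section 11.2]{BCN}. We claim no novelty for the graphs themselves, and verify directly the two properties that we need.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\F=\F_{q^k}$, and let $\omega(x,y)=x^qy-xy^q$. This map is $\F_q$-bilinear and alternating. Define a graph on $\F\times\F$ by joining $(x,a)$ to $(y,b)$ when $x\ne y$ and $a-b=\omega(x,y)$. It is $(q^k-1)$-regular.

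A common neighbor of two distinct vertices $(x,a)$ and $(y,b)$ is determined by its first coordinate $z$, which satisfies $\omega(x-y,z)=a-b$. If $x=y$, there is no such $z$. Otherwise, the kernel of $z\mapsto\omega(x-y,z)$ is $\F_q\cdot(x-y)$, so there are at most $q$ solutions. Hence the codegree is at most $q$.

Let $A$ be the adjacency matrix. For each additive character $\chi$ of $\F$, the functions of the form $(x,a)\mapsto f(x)\chi(-a)$ form an invariant subspace of $A+I$. On this subspace, $A+I$ acts as the Hermitian matrix
\[
Y_\chi=\bigl(\chi(\omega(x,y))\bigr)_{x,y\in\F}.
\]
The whole space is the direct sum of these subspaces. For the trivial character, $Y_\chi$ is the all-ones matrix, which has one positive eigenvalue.

Every other character has the form $\chi(u)=\chi_0(\mu u)$ with $\mu\ne0$, where $\chi_0$ is the canonical additive character. Using $\chi_0(u^q)=\chi_0(u)$ and writing $s=x-y$, we find that
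\[
(Y_\chi^2)_{xy}=\sum_{z\in\F}\chi(\omega(s,z))=\sum_{z\in\F}\chi_0\bigl((\mu^qs^{q^2}-\mu s)z^q\bigr).
\]
This equals $q^k$ if $\mu^qs^{q^2}=\mu s$, and is zero otherwise. The solutions $s$ form an additive subgroup, whose non-zero elements are given by $s^{q^2-1}=\mu^{1-q}$. Since $k$ is odd, $\gcd(q^2-1,q^k-1)=q-1$. So $s\mapsto s^{q^2-1}$ maps $\F^*$ onto its subgroup of $(q-1)$th powers, with fibers of size $q-1$. The subgroup of solutions thus has order $q$.

It follows that $Y_\chi^2$ is $q^k$ times a direct sum of $q^{k-1}$ all-ones blocks of order $q$. Hence $Y_\chi$ has exactly $q^{k-1}$ non-zero eigenvalues, each equal to $\pm q^{(k+1)/2}$. As $\tr Y_\chi=q^k$, the number of positive ones is $p=\frac12(q^{k-1}+q^{(k-1)/2})\ge1$.

The non-negative eigenvalues of $A$ all come from positive eigenvalues of $A+I$. Therefore
\[
n_{\ge0}(A)\le1+(q^k-1)p\le q^kp=\bigl(1+q^{-(k-1)/2}\bigr)\frac{q^{2k}}{2q}.\qedhere
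\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The main problem that we leave open is the first case of Question~\ref{qu:ct}. Theorem~\ref{thm:explicit} and the triangle give $\sqrt{14}-\frac72\le c_1\le\frac13$.

\begin{question}
What is $c_1$? What is the best constant for graphs of girth at least $5$?
\end{question}

For girth at least $5$, the answer is smaller than the value $\frac25$ given by the pentagon. The Perkel graph \cite[Section 13.3]{BCN} has girth $5$ and $57$ vertices, and exactly $20$ of its eigenvalues are non-positive. Negating its adjacency matrix shows that the constant is at most $\frac{20}{57}$.

On the other hand, any proof of a constant larger than $\frac14$ must go beyond counting the positive eigenvalues of normalized matrices. To see this, join the $k$-subsets of a $(2k+1)$-set to the $(k+1)$-subsets containing them, which gives a graph of girth $6$. Weight the edges by the signs of the simplicial boundary map, divided by $\sqrt{k+1}$. The resulting matrix $B$ is normalized, and $n_{>0}(B)$ is the rank $\binom{2k}k$ of the boundary map. This is a $\frac{k+1}{4k+2}$ fraction of the number of vertices.

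It is also natural to forbid other complete bipartite graphs. Balla \cite{Bal} constructed $K_{s,s}$-free graphs on $n$ vertices with orthonormal representations in dimension $n^{O(\log\log s/\log s)}$. So for large $s$, forbidding $K_{s,s}$ does not force $n_{\ge0}(G)$ to be linear. The smallest case not covered by our results is the following.

\begin{question}
Is there a constant $c>0$ such that $n_{\ge0}(G)\ge c|V(G)|$ for every $K_{3,3}$-free graph $G$?
\end{question}

\end{document}
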